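# Critical percolation on planar determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set covered by at least $k$ discs of the Boolean model on a stationary planar determinantal point process, at its critical radius. We assume that the process has the symmetries of the square and that its kernel has operator norm less than one. No decay of correlations is required. We prove the box-crossing property at the critical radius. Consequently neither the covered set nor its complement percolates there, and connection probabilities lie between two power laws. The result covers the $\beta$-Ginibre processes for all $\beta<1$ and the standard determinantal models of spatial statistics below their maximal intensity. These processes are negatively associated, so the FKG inequality fails for them. We replace it by a dimension-free lower bound on the probability of an intersection of decreasing events. Kernels of norm one, such as that of the unthinned Ginibre process, are not covered.

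*AMS subject classifications:* Primary 60K35, 60G55; secondary 60D05, 60E15, 82B43.

*Keywords:* determinantal point process, Boolean model, critical percolation, Russo–Seymour–Welsh theory, negative association, Poincaré inequality.

## 1. Introduction

Błaszczyszyn and Yogeshwaran [7] showed that coverage models have a non-trivial phase transition on point processes that cluster less than the Poisson process. Determinantal point processes are the chief examples. Their theorem places the critical radius between two constants, but does not say *what happens at the critical radius*. That is the question addressed here.

For the planar Poisson process the answer comes from Russo–Seymour–Welsh (RSW) theory: critical crossing probabilities are bounded away from zero and one, and there is no unbounded cluster. This theory rests on the Harris–FKG inequality, whereas determinantal processes satisfy the opposite inequality for events with disjoint supports. We show that *the conclusions of RSW theory nevertheless hold*. Notions used in this section are defined in Section 2.

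### 1.1. $k$-percolation

**Definition 1.1** ($k$-percolation). Let $\Phi$ be a point process on $\mathbb R^2$, $r>0$ and $k\ge1$. Denote by $C_k(\Phi,r)$ the set of points lying in at least $k$ of the closed discs of radius $r$ centred at points of $\Phi$. A set *percolates* if it has an unbounded component. The critical radius is
$$r_c^k(\Phi)=\inf\{r:\mathsf P(C_k(\Phi,r)\text{ percolates})>0\}.$$

The case $k=1$ is Gilbert's model. We call the points of $C_k(\Phi,r)$ *covered* and all other points *vacant*, and refer to these as the two *colours*. For a stationary determinantal process of positive intensity, $0<r_c^k(\Phi)<\infty$ by [7, 8].

### 1.2. Repulsion and gluing — heuristics

Long crossings are built by intersecting shorter ones. If each step involves only boundedly many events, the full FKG inequality is unnecessary. It is enough that events of non-negligible probability have an intersection of non-negligible probability.

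A determinantal process whose kernel has norm less than one is an independent thinning of a denser determinantal process $Y$. Given $Y$, Harris's inequality applies. The danger is that one event might be likely only for some values of $Y$, and a second event only for others. Here repulsion helps. The process $Y$ satisfies a Poincaré inequality, and this forces the conditional probability of a non-negligible decreasing event to be non-negligible for *most* values of $Y$.

### 1.3. Results

**Definition 1.2.** A point process on $\mathbb R^2$ is *admissible* if it is determinantal with a Hermitian kernel $K$ of operator norm $\|K\|<1$, has positive intensity, and its law is invariant under translations and under the symmetries of the square.

Write $B_n=[-n,n]^2$. Our main result follows from Theorem 4.7.

**Theorem 1.3.** *Let $\Phi$ be admissible, $k\ge1$ and $r=r_c^k(\Phi)$.*

1. *For every $\rho>0$ there is $c>0$ such that, for all large $n$,*
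$$c\le \mathsf P\big(C_k(\Phi,r)\text{ crosses }[0,\rho n]\times[0,n]\text{ from left to right}\big)\le1-c .$$
2. *Almost surely, neither $C_k(\Phi,r)$ nor its complement percolates.*
3. *There are $c,C,\alpha>0$ such that, for each colour and all $n\ge2$,*
$$c/n\le\mathsf P(\text{a path of this colour joins }B_1\text{ to }\partial B_n)\le Cn^{-\alpha}.$$

The substitute for the FKG inequality needs neither planarity nor stationarity. It is a special case of Theorem 3.5.

**Theorem 1.4.** *Let $\Phi$ be a determinantal process with Hermitian kernel $K$, $\|K\|\le\beta<1$, on a locally compact Polish space. Let $A_1,\dots,A_m$ be decreasing events that depend on a compact set, each of probability at least $p>0$. Then*
$$\mathsf P(A_1\cap\dots\cap A_m)\ \ge\ \psi_m(p):=\frac12\exp\Big\{-\frac{m\,(15/p+6m)}{(1-\beta)^2}\Big\}.\tag{1.1}$$

**Further results.** At every radius the model is in one of three states: covered connections decay exponentially, vacant connections decay exponentially, or the conclusions of Theorem 1.3 hold (Theorem 4.7). These conclusions also hold at the critical retention probability of an independent thinning of the Ginibre process (Corollary 4.8).

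### 1.4. Paper organization

Section 2 collects notation, examples and a finite-size criterion. Section 3 proves the correlation inequality. Section 4 proves the crossing estimates, first for the vacant set and then for the covered set. Section 5 lists what remains open.

### 1.5. Related work

For the Poisson Boolean model, RSW estimates are due to Roy [23] and Alexander [3]; see also [2]. For determinantal processes, Georgii and Yoo [9] proved the existence of a subcritical phase. Ghosh, Krishnapur and Peres [10] proved non-triviality of the transition and uniqueness of the infinite cluster for the Ginibre process. We know of no earlier result at the critical radius for a determinantal process.

The general RSW theorems of Tassion [25] and of Köhler-Schindler and Tassion [17] assume positive association. So does Baldasso's criterion [5] for the absence of percolation at criticality. Without this assumption, Beffara and Gayet [6] obtained the box-crossing property for self-dual lattice models close to a product measure, and Klausen and Kravitz [16] proved non-coexistence in the half-plane. Muirhead, Rivera and Vanneuville [22] replaced FKG by sprinkling for Gaussian fields, a method that does not reach the critical level. They name Boolean models on non-Poisson processes among the models whose transition is poorly understood. Theorem 1.3 is not perturbative and uses no self-duality.

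Several ingredients have precedents.

- Bounding the variance of a conditional crossing probability by its squared influences is an idea of Ahlberg, Griffiths, Morris and Tassion [1]. We apply it to a logarithmic transform of that probability.
- Lemma 3.2 is a form of the level-one inequality [24], with the entropic proof of [15]. Its consequence, Proposition 3.4, is in the spirit of reverse hypercontractivity [21].
- Poincaré inequalities like Lemma 3.1 are known for strongly Rayleigh measures [4, 13].
- The comparison across scales in Section 4 adapts [25], and the use of dual arms and bridges follows [17].

## 2. Notions, notation and basic observations

### 2.1. Determinantal point processes

Let $\mathbb X$ be a locally compact Polish space with a Radon measure; on $\mathbb R^2$ we use Lebesgue measure. By a *kernel* we mean a locally trace-class Hermitian operator $K$ on $L^2(\mathbb X)$ with $0\le K\le I$. It defines a simple point process with correlation functions $\det(K(x_i,x_j))$. The restriction of this process to a compact set has a trace-class kernel. Keeping each point independently with probability $\beta$ gives the process with kernel $\beta K$.

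An event is *increasing* if it is preserved by adding points, and *decreasing* if it is preserved by deleting points. We use two known facts.

**(D1)** [14] If $K$ projects onto the span of orthonormal functions $\phi_1,\dots,\phi_N$, the process has $N$ points. In random order they have density $|\det(\phi_i(x_j))|^2/N!$. If $K=\sum_j\lambda_j\phi_j\phi_j^*$ is trace class, the process is obtained by selecting each $j$ independently with probability $\lambda_j$, and then sampling the projection process of the selected functions.

**(D2)** [19] The process is negatively associated. In particular, if $A_1,\dots,A_m$ depend on disjoint Borel sets and are all increasing or all decreasing, then $\mathsf P(\bigcap A_i)\le\prod\mathsf P(A_i)$.

### 2.2. Crossing events

Fix an admissible $\Phi$, and fix $k$ and $r$. For a given colour, define:

- $\mathrm{Ann}(n)$, the event that a path of that colour joins $B_n$ to $\partial B_{3n}$;
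- $\mathrm{Circ}(n)$, the event that a circuit of that colour in $B_{3n}\setminus B_n$ surrounds $B_n$.

The existence of a covered path in a given set is an increasing event, and that of a vacant path is decreasing. Both depend only on the points within distance $r$ of that set. A *copy* of an event is its image under a translation composed with a symmetry of the square. It has the same probability as the original.

By (D1), the law of $\Phi$ in a bounded set is absolutely continuous with respect to the Poisson law. Hence the circles of radius $r$ are almost surely in general position, with respect to each other and to any fixed polygon. It follows that crossing probabilities are continuous in $r$.

It also follows that planar duality holds almost surely. If the boundary of a rectangle is divided into four arcs, then either a covered path in the rectangle joins the first and third arcs, or a vacant path joins the second and fourth, and not both. Likewise $\mathrm{Circ}(n)$ in one colour is the complement of $\mathrm{Ann}(n)$ in the other.

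### 2.3. A finite-size criterion

Put $p_0=16^{-25}$.

**Lemma 2.1.** *Suppose that $\mathsf P(\mathrm{Ann}(n))<p_0$ for some colour and some $n>r$. Then the probability that a path of this colour joins $B_1$ to $\partial B_R$ decays exponentially in $R$, and the other colour percolates almost surely.*

*Proof.* Tile the plane by the squares $z+B_n$, $z\in2n\mathbb Z^2$. Call a tile *bad* if the translate of $\mathrm{Ann}(n)$ by $z$ occurs. This event depends on the points in $z+B_{4n}$.

Among any $j$ tiles, at least $j/25$ have indices $z/2n$ that are congruent modulo $5$, and the corresponding events have disjoint supports. By (D2), a self-avoiding chain of $j$ touching bad tiles starts at a given tile with probability at most $8^jp_0^{j/25}=2^{-j}$.

A path of the given colour with sup-norm diameter $R>6n$ makes every tile it visits bad. It therefore yields such a chain, with $j\ge R/(4n)$, starting from any tile it visits. This proves the exponential decay.

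A circuit surrounding $B_R$ meets the positive horizontal axis at some $x\ge R$ and has diameter at least $x$. Summing over tiles, the probability of such a circuit in the given colour tends to $0$ as $R\to\infty$. If there is none, then by duality the other colour joins $B_R$ to $\partial B_{R'}$ for every $R'>R$. Only finitely many components meet $B_R$, so one of them is unbounded. ∎

### 2.4. Examples

The $\beta$-Ginibre process [11] on $\mathbb C$ has kernel
$$K(z,w)=\pi^{-1}\exp\{(z\bar w-|z|^2/2-|w|^2/2)/\beta\}.$$
Its norm is $\beta$, so it is admissible for every $0<\beta<1$.

If $\varphi\ge0$ is radial, integrable and non-zero, with $\sup\varphi<1$, then $K(x,y)=\int\varphi(\xi)e^{2\pi i\xi\cdot(x-y)}d\xi$ defines an admissible process. This includes the Gaussian, Whittle–Matérn and Cauchy models of [18] below their maximal intensity. It also includes $\varphi=\beta\mathbf 1_{\{|\xi|\le1\}}$, whose kernel is not integrable.

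## 3. A weak FKG inequality for determinantal processes

In this section $\mathbb X$ is arbitrary. For a function $F$ of a finite configuration $Y$ and for $x\in Y$, write $D_xF=F(Y)-F(Y\setminus\{x\})$.

### 3.1. A Poincaré inequality

**Lemma 3.1.** *Let $Y$ be determinantal with a trace-class kernel, and let $F$ be real and bounded. Then*
$$\operatorname{Var}F(Y)\le\mathsf E\sum_{x\in Y}(D_xF)^2 .$$

*Proof.* Suppose first that the kernel is a projection $P$ of rank $N$. Put $\Psi=\det(\phi_i(x_j))/\sqrt{N!}\in L^2(\mathbb X^N)$, and regard $F$ as a symmetric function on $\mathbb X^N$. Let $P_i$ denote $P$ acting on the $i$-th variable. The $P_i$ are commuting orthogonal projections.

The function $P_1\cdots P_N(F\Psi)$ is antisymmetric and lies in $(\operatorname{ran}P)^{\otimes N}$, so it is a multiple of $\Psi$. The multiple is $\langle F\Psi,\Psi\rangle=\mathsf EF$. Therefore
$$\operatorname{Var}F=\|(I-P_1\cdots P_N)F\Psi\|^2\le\sum_{i=1}^N\|(I-P_i)F\Psi\|^2 .$$
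The function $F_i=F(Y\setminus\{x_i\})$ does not depend on $x_i$, so $(I-P_i)F_i\Psi=0$. The $i$-th term is thus at most $\|(F-F_i)\Psi\|^2=\mathsf E(D_{x_i}F)^2$, as required.

Next let the kernel be $\sum_{j\le N}\lambda_j\phi_j\phi_j^*$. Add $N$ atoms of unit mass to $\mathbb X$, with indicators $e_1,\dots,e_N$. The functions $\sqrt{\lambda_j}\,\phi_j+\sqrt{1-\lambda_j}\,e_j$ are orthonormal, and the restriction to $\mathbb X$ of their projection process is $Y$. Apply the first case, letting $F$ ignore the new atoms.

For a general kernel, (D1) couples $Y$ with the process $Y_N$ of its first $N$ eigenfunctions so that $|Y_N|\le|Y|$ and $\mathsf P(Y_N\ne Y)\to0$. Since $\sum_x(D_xF)^2\le4\|F\|_\infty^2|Y|$ and $\mathsf E|Y|<\infty$, the inequality passes to the limit. ∎

### 3.2. Bounds on conditional probabilities

Let $\Phi$ have kernel $K$ with $\|K\|\le\beta$, where $0<\beta<1$, and put $\sigma=1/(1-\beta)$. Let $Y$ be determinantal with kernel $K/\beta$. Realize $\Phi$ by keeping each point of $Y$ independently with probability $\beta$.

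For an event $A$ depending on a compact set, restrict $Y$ to that set and define
$$q_A(Y)=\mathsf P(\Phi\in A\mid Y).$$
This is a finite sum over the possible thinnings, so it is defined for every finite configuration $Y$.

**Lemma 3.2.** *For every such event, $q=q_A$ satisfies*
$$\sum_{x\in Y}(D_xq)^2\le\tfrac12\sigma^2q^2\log(1/q),$$
*where the right-hand side is read as $0$ if $q=0$.*

*Proof.* Fix $Y$. Let $\mu$ be the product law of the retention variables and let $\nu=\mu(\,\cdot\mid A)$. Note that $q(Y\setminus\{x\})$ is the probability of $A$ given that $x$ is deleted. If $q=0$, then all these probabilities vanish too and there is nothing to prove. Otherwise
$$\nu(x\text{ is kept})-\beta=(1-\beta)\Big(1-\frac{q(Y\setminus\{x\})}{q}\Big)=\frac{D_xq}{\sigma q}.$$
Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Together with Pinsker's inequality, this gives
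$$\log(1/q)=H(\nu\,|\,\mu)\ge\sum_xH(\nu_x\,|\,\mu_x)\ge2\sum_x\Big(\frac{D_xq}{\sigma q}\Big)^2 .\qquad∎$$

**Definition 3.3.** For $0<\tau\le1$, the event $A$ is *$\tau$-regular* if
$$\mathsf P\big(D_xq_A>\tau/2\text{ for some }x\in Y\big)\le\tau^2 .$$

A decreasing event has $D_xq_A\le0$, so it is $\tau$-regular for every $\tau$. For $p,\eta\in(0,1]$, put
$$\tau(p,\eta)=\exp\{-\sigma^2(15/p+3/\eta)\}.$$

**Proposition 3.4.** *Let $\tau=\tau(p,\eta)$. If $A$ is $\tau$-regular and $\mathsf P(A)\ge p$, then $\mathsf P(q_A<\tau)\le\eta$.*

*Proof.* On $(0,2]$, let $h(t)=\sqrt{\log(6/t)}$ and $g(t)=t\,h(t)$. Then $h'=-1/(2g)$ and $g$ is increasing. Also $g(t)\ge t$ and $g(t/2)\ge g(t)/2$. We apply Lemma 3.1 to the bounded function $G=h(q+\tau)$, where $q=q_A$.

Suppose that $D_xq\le\tau/2$ for all $x\in Y$. Then $q(Y\setminus\{x\})+\tau\ge(q+\tau)/2$, and the mean value theorem gives $|D_xG|\le|D_xq|/g(q+\tau)$. By Lemma 3.2, $\sum_x(D_xG)^2\le\sigma^2/2$.

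In any case $|D_xG|\le|D_xq|/(2\tau)$, and Lemma 3.2 gives $\sum_x(D_xG)^2\le\sigma^2/(8\tau^2)$. Since $A$ is $\tau$-regular, we conclude that
$$\operatorname{Var}G\le\sigma^2/2+\sigma^2/8\le\sigma^2 .$$

As $\mathsf Eq\ge p$, we have $\mathsf P(q\ge p/2)\ge p/2$, and on this event $G\le h(p/2)$. Chebyshev's inequality then forces $\mathsf EG\le h(p/2)+\sigma\sqrt{2/p}$. Using $\log(12/p)\le3/p$,
$$\Big(h(p/2)+\sigma\sqrt{2/p}+\sigma/\sqrt\eta\Big)^2\le\sigma^2\Big(\frac{15}p+\frac3\eta\Big)\le h(2\tau)^2 .$$
So on $\{q<\tau\}$ we have $G>h(2\tau)\ge\mathsf EG+\sigma/\sqrt\eta$. By Chebyshev's inequality again, this has probability at most $\eta$. ∎

### 3.3. Intersections of monotone events

**Theorem 3.5.** *Let $A_1,\dots,A_m$ depend on a compact set and have probability at least $p$. Suppose that either they are all decreasing, or they are all increasing and $\tau(p,1/(2m))$-regular. Then $\mathsf P(\bigcap_iA_i)\ge\psi_m(p)$.*

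*Proof.* Let $\tau=\tau(p,1/(2m))$. By Proposition 3.4 and a union bound, with probability at least $1/2$ we have $q_{A_i}\ge\tau$ for all $i$. Given $Y$, the events are monotone in the same direction in the independent retention variables. Harris's inequality [12] gives
$$\mathsf P\Big(\bigcap_iA_i\Big)\ge\mathsf E\prod_iq_{A_i}\ge\tfrac12\tau^m=\psi_m(p).\qquad∎$$

**Remark 3.6** (The hypotheses are needed). On a two-point space $\{x,y\}$, let all four entries of $K$ equal $\beta/2$. The increasing events $\{x\in\Phi\}$ and $\{y\in\Phi\}$ are disjoint, so regularity cannot be dropped. For $\beta=1$, the decreasing events $\{x\notin\Phi\}$ and $\{y\notin\Phi\}$ each have probability $1/2$ and are almost surely disjoint.

## 4. Crossing probabilities for admissible point processes

Fix an admissible $\Phi$, and fix $k$ and $r$. Take $\beta=\|K\|$. Until Section 4.4 we assume that
$$\mathsf P(\mathrm{Ann}(n))\ge p_0\quad\text{for both colours and all }n>r.\tag{4.1}$$
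All scales $n$ are larger than $r$.

### 4.1. Arms and bridges

Let
$$H_n=[-3n,3n]\times[0,4n],\qquad S_n=[-3n,3n]\times[0,6n],\qquad I_a=[-a,a]\times\{0\}.$$
The left, top and right sides of $H_n$ or $S_n$ are called its *outer sides*. For a given colour and $0<a\le n$, define:

- $\mathrm{Arm}(a,n)$, the event that a path in $H_n$ joins $I_a$ to an outer side;
- $\mathrm{Br}(a,n)$, the event that a path in $H_n$, called a *bridge*, joins $[-3n,-a]\times\{0\}$ to $[a,3n]\times\{0\}$.

The event $\mathrm{Br}(a,n)$ grows when $n$ increases or $a$ decreases. By duality, $\mathrm{Arm}(a,n)$ in one colour is the complement of $\mathrm{Br}(a,n)$ in the other.

On $\mathrm{Ann}(20n)$, one of four $120n\times40n$ rectangles is crossed in the short direction. A long side of such a rectangle is covered by at most $61n/a$ copies of $I_a$. Thus (4.1) and a union bound give, for both colours,
$$\mathsf P(\mathrm{Arm}(a,10n))\ge\frac{p_0\,a}{250\,n}.\tag{4.2}$$

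For an outer side $s$ of $S_n$, let $E_s$ be the event that a path in $S_n$ joins $I_a$ to $s$. For an outer side $t$ of $H_{10n}$, let $F_t$ be the event that a path in $H_{10n}$ joins $I_a$ to $t$. Then
$$\mathrm{Arm}(a,10n)=\bigcup_tF_t\subset\bigcup_sE_s .\tag{4.3}$$

The next lemma says that a long arm and a short bridge over the same interval produce a circuit, however small the interval is.

**Lemma 4.1.** *There is an absolute constant $m_0$ with the following property. For each colour, each $0<a\le n$ and all $s,t$, the event $\mathrm{Circ}(100n)$ contains an intersection of $m_0$ events, each of which is a copy of $E_s$, $F_t$ or $\mathrm{Br}(a,n)$.*

*Proof.* By the *mirror image* of an event we mean its reflection in the vertical axis. A path realizing $E_s$, $F_t$ or one of their mirror images starts in $I_a$ and reaches an outer side of $H_n$. It therefore meets every bridge realizing $\mathrm{Br}(a,n)$.

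If $t$ is the left or right side, then $F_t$, its mirror image and $\mathrm{Br}(a,n)$ give a horizontal crossing of $H_{10n}$. This is a crossing of a $60n\times40n$ rectangle in the long direction.

Suppose that $t$ is the top side. The events $F_t$, $E_s$, the mirror image of $E_s$, and $\mathrm{Br}(a,n)$ give a connected set $Z\subset H_{10n}$ that reaches height $40n$. The set $Z$ contains a crossing of the square $S_n$, which is vertical if $s$ is the top side and horizontal otherwise.

Reflect these four events in the line $y=3n$. They give a connected set $Z'$ that reaches height $-34n$ and contains a crossing of $S_n$ in the same direction. Rotating the four events by $\pi/2$ about the centre of $S_n$ gives a crossing of $S_n$ in the other direction, which meets both $Z$ and $Z'$. We obtain a vertical crossing of $[-30n,30n]\times[-34n,40n]$.

In both cases an $\ell\times w$ rectangle is crossed in the long direction, with $(\ell,w)=(60n,40n)$ or $(74n,60n)$. Two such rectangles, shifted by $\ell-w$, overlap in a square. A rotated copy crosses this square transversally and joins the two crossings. A bounded number of repetitions gives a crossing of a $600n\times w$ rectangle. Four such crossings, along the sides of $B_{300n}$, contain a circuit around $B_{100n}$. ∎

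Put
$$c(p)=\psi_{m_0}(p/3),\qquad\delta=\frac{p_0}{2m_0},\qquad\varepsilon_0=\tfrac12\min\{\delta,\psi_3(\delta)\}.$$

**Lemma 4.2.** *For the vacant colour and $0<a\le n$, the following hold.*

1. *If $\mathrm{Br}(a,n)$ and $\mathrm{Arm}(a,10n)$ both have probability at least $p$, then $\mathsf P(\mathrm{Circ}(100n))\ge c(p)$.*
2. *If $\mathsf P(\mathrm{Arm}(a,n))\le\varepsilon_0$, then $\mathsf P(\mathrm{Br}(a,10n))>\varepsilon_0$.*

*Proof.* (1) By (4.3), some $E_s$ and some $F_t$ have probability at least $p/3$. Apply Lemma 4.1 and Theorem 3.5.

(2) Suppose that both probabilities are at most $\varepsilon_0$. By duality, in the opposite colour $\mathrm{Br}(a,n)$ and $\mathrm{Arm}(a,10n)$ have probability at least $1-\varepsilon_0$.

In the opposite colour, some $E_s$ then has probability at least $1-\delta$. Otherwise the three complements $E_s^c$ would each have probability at least $\delta$. By Theorem 3.5 they would occur together with probability at least $\psi_3(\delta)>\varepsilon_0$, contradicting (4.3). In the same way, some $F_t$ has probability at least $1-\delta$.

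By Lemma 4.1 and a union bound, $\mathrm{Circ}(100n)$ occurs in the opposite colour with probability at least $1-m_0\delta>1-p_0$. This contradicts (4.1). ∎

### 4.2. Vacant circuits

The two parts of Lemma 4.2 work against each other. If arms are likely, we get circuits. If they are unlikely, we get wider bridges. Bridges cannot widen faster than the scale for long, so circuits must appear.

**Proposition 4.3.** *For the vacant colour, $\liminf_{n\to\infty}\mathsf P(\mathrm{Circ}(n))>0$.*

*Proof.* All events in this proof refer to the vacant colour. Let $n_0=r+1$ and
$$\varepsilon=\min\{\varepsilon_0,\ \mathsf P(\Phi\cap B_{r+1}=\emptyset)\}.$$
Since $\|K\|<1$, (D1) shows that $\varepsilon>0$. For $n\ge n_0$, define
$$b(n)=\sup\{a\le n:\mathsf P(\mathrm{Br}(a,n))\ge\varepsilon\}.$$
This function is non-decreasing. If $B_{r+1}$ contains no point of $\Phi$, then $I_1$ is itself a bridge, so $b(n_0)\ge1$. Put $c_1=c(\varepsilon/400)$, and call $n$ *good* if $\mathsf P(\mathrm{Circ}(100n))\ge c_1$.

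*Step 1. If $n\ge n_0$ is not good, then*
$$b(200n)\ge\min\{400\,b(n),\ 20n\}.\tag{4.4}$$
Take $a<b(n)$ and put $a'=\min\{400a,20n\}$. Since $n$ is not good, Lemma 4.2(1) gives $\mathsf P(\mathrm{Arm}(a,10n))<\varepsilon/400$.

Cover $I_{a'}$ by $400$ translates of $I_a$ with centres in $I_{a'}$. The corresponding translates of $H_{10n}$ lie in $H_{20n}$. Hence $\mathrm{Arm}(a',20n)$ implies one of $400$ copies of $\mathrm{Arm}(a,10n)$, and has probability less than $\varepsilon$. By Lemma 4.2(2), $\mathsf P(\mathrm{Br}(a',200n))>\varepsilon$. Letting $a\uparrow b(n)$ proves (4.4).

*Step 2. The ratio $b(n)/n$ is bounded below.* Let $n_j=200^jn_0$ and $\rho_j=b(n_j)/n_j$. Choose $J_0$ with $(1-c_1)^{J_0}\le1-\varepsilon$. Then choose $J>J_0$ with $2^{J-J_0}\ge200^{J_0}$. We claim that for every $i\ge0$,
$$\rho_{i+J}\ge\min\{\rho_i,\ 200^{-J}\}.\tag{4.5}$$

Suppose first that at least $J_0$ of the scales $n_i,\dots,n_{i+J-1}$ are good. The corresponding annuli are more than $2r$ apart. By (D2), with probability at least $\varepsilon$ one of them contains a circuit. Such a circuit surrounds $B_{n_i}$ and lies in $B_{3n_{i+J}}$, so it contains a bridge realizing $\mathrm{Br}(n_i,n_{i+J})$. Thus $\rho_{i+J}\ge200^{-J}$.

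Suppose now that fewer than $J_0$ of these scales are good. We always have $\rho_{j+1}\ge\rho_j/200$. When $n_j$ is not good, (4.4) gives $\rho_{j+1}\ge\min\{2\rho_j,1/10\}$. Therefore
$$\rho_{i+J}\ge200^{-J_0}\min\{2^{J-J_0}\rho_i,\ 1/10\},$$
and (4.5) holds in this case too.

By (4.5) and the monotonicity of $b$, there is $\kappa>0$ such that $b(n)>\kappa n$ for all $n\ge n_0$.

*Step 3. Conclusion.* By Step 2, $\mathsf P(\mathrm{Br}(\kappa n,n))\ge\varepsilon$. By (4.2), $\mathsf P(\mathrm{Arm}(\kappa n,10n))\ge p_0\kappa/250$. Lemma 4.2(1) completes the proof. ∎

A covered path from $B_a$ to $\partial B_n$ excludes vacant circuits in an order of $\log(n/a)$ annuli with disjoint $r$-neighbourhoods. By Proposition 4.3 and (D2), there are $C,\alpha>0$ such that
$$\mathsf P(\text{a covered path joins }B_a\text{ to }\partial B_n)\le C(a/n)^\alpha,\qquad1\le a\le n.\tag{4.6}$$

### 4.3. Covered circuits

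To repeat the argument for the covered colour, we need the increasing case of Theorem 3.5. The vacant circuits supply the required regularity.

**Definition 4.4.** An *$(\ell,M)$-event* is an event asserting that some path in a prescribed family is covered, where all paths of the family have diameter at least $\ell$ and lie in one square of side $M\ell$.

**Lemma 4.5.** *For all $M$ and $\tau$, every $(\ell,M)$-event is $\tau$-regular once $\ell\ge\ell_0(M,\tau)$.*

*Proof.* Let $A$ be such an event. By Proposition 4.3 there are $p>0$ and $R_0\ge10(r+1)$ such that the vacant event $\mathrm{Circ}(R)$ has probability at least $p$ for all $R\ge R_0$. Let $R_j=10^jR_0$, and let $J$ be the number of indices $j\ge0$ with $3R_j\le\ell/10$. For large $\ell$ we have $J\ge\frac12\log_{10}\ell$.

For $z\in\mathbb Z^2$ and $j<J$, let $q_{z,j}(Y)$ be the conditional probability, given $Y$, of the translate by $z$ of the vacant event $\mathrm{Circ}(R_j)$. For fixed $z$, these are decreasing functions of $Y$ with disjoint supports.

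Put $\eta=10^{-14}$ and $\tau'=\tau(p,\eta)$. Proposition 3.4 gives $\mathsf P(q_{z,j}<\tau')\le\eta$. Now apply (D2) to $Y$. The probability that $q_{z,j}<\tau'$ for at least half of the indices $j$ is at most
$$2^J\eta^{J/2}\le10^{-6J}\le\ell^{-3}.$$
The support of $A$ is covered by $O(\ell^2)$ squares $z+B_1$. So outside an event of probability $O(1/\ell)$, all of these $z$ satisfy
$$\prod_{j<J}(1-q_{z,j})\le(1-\tau')^{J/2}.\tag{4.7}$$

Let $x\in Y\cap(z+B_1)$. Given $Y$, the quantity $D_xq_A$ is at most the probability that $A$ holds when $x$ is kept and fails when $x$ is deleted. In that case, with $x$ kept, a covered path of diameter at least $\ell$ meets the disc centred at $x$. This path crosses all $J$ annuli around $z$, so none of them contains a vacant circuit.

Given $Y$, the $J$ circuit events are independent, and they do not depend on whether $x$ is kept. Hence $D_xq_A$ is at most the left-hand side of (4.7). As $\ell\to\infty$, both the bound (4.7) and the exceptional probability tend to $0$, uniformly in $A$. ∎

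**Proposition 4.6.** *For the covered colour, $\liminf_{n\to\infty}\mathsf P(\mathrm{Circ}(n))>0$.*

*Proof.* We first check that Lemma 4.2 holds for the covered colour, with the same $c(p)$ and $\varepsilon_0$, provided that $a/n$ and $p$ are fixed and $n$ is large.

The proof of part (1) applies Theorem 3.5 to copies of the covered events $E_s$, $F_t$ and $\mathrm{Br}(a,n)$. The proof of part (2) applies it to the complements of the vacant events $E_s$ and $F_t$. By duality, each such complement is almost surely the event that a covered path in the rectangle joins two boundary arcs at distance $2a$. All of these are $(a,M)$-events with $M=60n/a$. By Lemma 4.5 they are as regular as required when $n$ is large.

By (4.6), we can fix $\kappa\in(0,1)$ such that the covered event $\mathrm{Arm}(\kappa n,n)$ has probability at most $\varepsilon_0$ for all large $n$. Part (2) then gives $\mathsf P(\mathrm{Br}(\kappa n,10n))>\varepsilon_0$. Equivalently, $\mathsf P(\mathrm{Br}(\kappa n/10,n))>\varepsilon_0$ for all large $n$.

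By (4.2), $\mathsf P(\mathrm{Arm}(\kappa n/10,10n))\ge p_0\kappa/2500$. Part (1) completes the proof. ∎

### 4.4. The phase transition

We no longer assume (4.1).

**Theorem 4.7.** *Let $\Phi$ be admissible, $k\ge1$ and $r>0$. Exactly one of the following holds.*

- **(a)** *The covered set percolates almost surely, and the probability of a vacant path from $B_1$ to $\partial B_n$ decays exponentially in $n$.*
- **(b)** *Statement* (a) *holds with the colours exchanged.*
- **(c)** *Conclusions 1–3 of Theorem 1.3 hold at radius $r$.*

*The set of radii satisfying* (a) *is open, and so is the set of radii satisfying* (b).

*Proof.* The three cases exclude one another. If (4.1) fails for the vacant colour, Lemma 2.1 gives (a). If it fails for the covered colour, Lemma 2.1 gives (b). Suppose now that (4.1) holds.

Propositions 4.3 and 4.6, together with (D2), give (4.6) for both colours. This proves conclusion 2 and the upper bound in conclusion 3. For the lower bound, cover $\partial B_n$ by $O(n)$ translates of $B_1$ and use (4.1).

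For conclusion 1, let $R=\min\{\rho,1\}\,n/10$. Place translates of the covered event $\mathrm{Circ}(R)$ at spacing $2R$ along the horizontal mid-line of the rectangle, from its left side to at least its right side. Consecutive circuits intersect, so their union contains a left-to-right crossing. The number of events depends only on $\rho$. Proposition 4.6, Lemma 4.5 and Theorem 3.5 therefore give the lower bound. Vacant circuits along the vertical mid-line give the upper bound in the same way. Thus (c) holds.

It follows that (a) is equivalent to the existence of $n>r$ with $\mathsf P(\mathrm{Ann}(n))<p_0$ for the vacant colour. Likewise (b) is equivalent to the same condition for the covered colour. Both conditions are open in $r$, by the continuity of crossing probabilities. ∎

*Proof of Theorem 1.3.* If (a) held at $r_c^k(\Phi)$, the covered set would percolate at some smaller radius. If (b) held, it would fail to percolate at some larger radius. Both contradict the definition of $r_c^k(\Phi)$, so (c) holds. ∎

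**Corollary 4.8.** *Let $\Xi$ satisfy Definition 1.2, except that $\|K\|=1$ is allowed; for example, let $\Xi$ be the Ginibre process. Let $\Xi_u$ be its independent thinning with retention probability $u$. Fix $k$ and $r$, and suppose that*
$$u_c=\inf\{u:\mathsf P(C_k(\Xi_u,r)\text{ percolates})>0\}<1 .$$
*Then $u_c>0$, and conclusions 1–3 of Theorem 1.3 hold for $C_k(\Xi_{u_c},r)$.*

*Proof.* For $0<u<1$ the process $\Xi_u$ is admissible. The probabilities $\mathsf P(\mathrm{Ann}(n))$ are continuous in $u$, so (a) and (b) are open conditions in $u$. Case (b) holds for small $u$, whence $u_c>0$. Now argue as in the proof of Theorem 1.3. ∎

## 5. Concluding remarks

We return to the heuristic of Section 1.2. Apart from symmetry and general position, the proof used three properties of the point process:

- it is an independent thinning of another process $Y$;
- $Y$ satisfies the inequality of Lemma 3.1;
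- $Y$ and its thinning are negatively associated.

The last property, which is the source of the difficulty, also takes the place of the mixing assumptions that are usual in RSW theory.

The main case left open is $\|K\|=1$, and in particular the unthinned Ginibre process. Remark 3.6 shows that Theorem 1.4 is false for such kernels, so a proof would have to use more about crossing events than their monotonicity. Some caution is suggested by the lattice. The uniform spanning tree of $\mathbb Z^2$ is a symmetric determinantal process with a projection kernel, and both it and its dual percolate [20].

We have also not discussed whether case (c) of Theorem 4.7 can occur at more than one radius. Finally, Theorem 1.4 holds in every dimension, and it is natural to ask whether it can help to exclude critical percolation on determinantal processes in $\mathbb R^d$ for $d\ge3$.
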